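\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cstar}{\ensuremath{\mathrm{C}^{*}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sng}{\mathrm{sng}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Traces by Induction on Word Length]{Traces on Topological Graph Algebras \\ by Induction on Word Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Schafhauser's theorem identifying the gauge invariant tracial states on the \cstar-algebra of an arbitrary topological graph $E$ with the invariant measures on its vertex space.  The trace is written down on monomials, and a single inequality, proved by induction inside $\cstar(E)$, shows that it is well defined, bounded, and positive.  We also reprove the accompanying results on graphs without cycles and on the states of $\K_0(\cstar(E))$, the latter without using quasitraces.
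\end{abstract}

\maketitle

\section{Introduction}

Katsura \cite{Katsura:TGA1} associated a \cstar-algebra $\cstar(E)$ to every topological graph $E$.  Crossed products of commutative \cstar-algebras by $\mathbb{Z}$ arise in this way, as do the \cstar-algebras of discrete graphs.  In the first case, traces are produced by invariant measures, and in the second by the graph traces studied in \cite{Tomforde}.  Schafhauser found the common generalization of these two notions (Definition \ref{defn:Invariant} below) and proved the following.

\begin{theorem*}[Schafhauser \cite{Schafhauser}]
The following hold for every topological graph $E$.
\begin{enumerate}
  \item Restriction to $C_0(E^0)$ is an affine homeomorphism from the gauge invariant tracial states on $\cstar(E)$ onto the space $T(E)$ of invariant measures.
  \item When $E^0$ is totally disconnected, $T(E)$ is affinely homeomorphic to the state space of $\K_0(\cstar(E))$.
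  \item When $E$ has no cycles, all tracial states on $\cstar(E)$ are gauge invariant.
\end{enumerate}
\end{theorem*}

The purpose of this paper is to give a simpler proof.  The difficulty lies in extending an invariant measure $\mu$ to a trace.  There is only one candidate: if $x$ and $y$ are words in the generators, then $\tau(xy^*)$ must be $\int y^*x \, d\mu$ when $x$ and $y$ have the same length, and zero otherwise.  But the monomials $xy^*$ are far from linearly independent, and it is not evident that this rule defines a functional, let alone a state.

Earlier proofs obtain the state from an auxiliary construction.  In \cite{Schafhauser}, the boundary path space $\partial E$ is topologized as a projective limit, $\mu$ is lifted to a shift invariant measure on it, and the trace appears as a vector state in a representation built from the groupoid of the shift.  For second countable graphs, Christensen \cite{Christensen} gave another construction of the measure on $\partial E$, which covers weights, and he extended (3) to free graphs; see \cite{Eidesen} for KMS weights.

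A second approach applies to general Cuntz-Pimsner algebras.  Laca and Neshveyev \cite[Section 2]{LacaNeshveyev} induce traces to the Fock module, pass to a limit of states for perturbed dynamics, and then show that the limit descends from the Toeplitz algebra.  The rule above is a case of their formula for quasi-free states.  They also give a construction, based on \cite{ExelLaca}, which glues induced traces along a filtration of the fixed point algebra.  Kajiwara and Watatani \cite{KajiwaraWatatani} carry this out in relative Cuntz-Pimsner algebras after computing how the layers of the filtration overlap.  More recently, Mukohara and Suzuki \cite[Section 8]{MukoharaSuzuki} have treated traces and KMS weights by means of a stabilization theorem.

We instead verify the rule directly, by proving that for words $x_j, y_j$ of matching lengths,
\[ \re \sum_j x_j y_j^* \geq 0 \ \text{ in } \cstar(E) \qquad \Longrightarrow \qquad \re \sum_j \int y_j^* x_j \, d\mu \geq 0. \]
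A compression $b \mapsto \sum_i u_i^* b u_i$ by finitely many generators preserves the hypothesis and shortens every word.  On the right side it changes only the term of length zero, and the invariance of $\mu$ gives this change the correct sign.  Since the implication holds for \emph{every} way of writing an element, and since its hypothesis refers to the order of $\cstar(E)$ itself, it yields consistency, boundedness, and positivity together.  No measure on $\partial E$, groupoid, induced trace, Toeplitz algebra, or structure theory for the fixed point algebra is needed.

The closest precedent we know is the argument of Va\v{s} \cite[Section 3]{Vas} for Leavitt path algebras of discrete graphs.  There the trace is first shown to exist by algebraic means, and $\tau(bb^*) \geq 0$ is then proved by sorting monomials into classes and inductively removing initial edges.  The compression itself is a familiar device, and appears in the formula for induced traces in \cite[Theorem 1.1]{LacaNeshveyev}.  The routine parts of (1) and the partition of unity argument for (3) are streamlined versions of those in \cite{Schafhauser}.

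The proof of (2) in \cite{Schafhauser} lifts a state on $\K_0$ to a quasitrace by a theorem of Blackadar and R{\o}rdam, and then applies Haagerup's theorem on quasitraces, as extended by Kirchberg.  Here we read off an invariant measure directly from the state.  This step uses Katsura's exact sequence in K-theory, which is the only substantial result we quote.  It plays no part in (1) or (3).

Section 2 fixes notation and records the relations in $\cstar(E)$.  Section 3 contains the inequality above.  Parts (1) and (3) are deduced in Section 4, and part (2) in Section 5.

Our conventions are those of \cite{Schafhauser}; in particular, no space is assumed to be second countable.  We write $\mu(a)$ for $\int a \, d\mu$ and $\re b$ for $(b + b^*)/2$.  A \emph{cutoff} on a locally compact Hausdorff space $Y$ is a function $h \in C_c(Y)$ with $0 \leq h \leq 1$, and $h \uparrow 1$ refers to the net of all cutoffs in the pointwise order.  If $\nu$ is a Radon measure on $Y$ and $g \geq 0$ is continuous, then $\nu(gh) \rightarrow \nu(g)$ as $h \uparrow 1$ \cite[Proposition 7.12]{Folland}.

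\section{Topological Graphs and Their Algebras}

This section is a review of standard material from \cite{Katsura:TGA1}.

\begin{definition}
A \emph{topological graph} $E$ is a pair of locally compact Hausdorff spaces $E^0$ and $E^1$, together with continuous maps $r, s : E^1 \rightarrow E^0$ of which $s$ is a local homeomorphism.  The set $E^0_\reg$ of \emph{regular} vertices is the largest open subset of $E^0$ over which $r$ is proper and surjective.  Its complement $E^0_\sng$ is the set of \emph{singular} vertices.
\end{definition}

A \emph{path} is a finite or infinite string of edges $\alpha = \alpha_1 \alpha_2 \cdots$ with $s(\alpha_i) = r(\alpha_{i+1})$.  Its range is $r(\alpha_1)$, and if it has length $k < \infty$, its source is $s(\alpha_k)$.  Vertices count as paths of length zero.  A \emph{cycle} is a finite path of positive length whose range and source agree.

For $\xi, \eta \in C_c(E^1)$, the formula $\langle \xi, \eta \rangle(v) = \sum_{s(e) = v} \overline{\xi(e)} \eta(e)$ defines an element of $C_c(E^0)$.  Completing $C_c(E^1)$ gives a Hilbert $C_0(E^0)$-module $H(E)$, with right action $\xi a = \xi (a \circ s)$.  Let $\lambda : C_b(E^1) \rightarrow \mathbb{B}(H(E))$ be the action by multiplication, and let $\xi \otimes \eta^*$ be the operator $\zeta \mapsto \xi \langle \eta, \zeta \rangle$.

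Using a partition of unity, any cutoff $h$ on $E^1$ can be written as a finite sum $h = \sum_i \xi_i^2$, where each $\xi_i$ is a cutoff on whose support $s$ is injective.  Then $\xi_i \langle \xi_i, \eta \rangle = \xi_i^2 \eta$ for all $\eta \in C_c(E^1)$, so
\begin{equation}\label{eqn:Decomposition}
  \lambda(h) = \sum_i \xi_i \otimes \xi_i^*.
\end{equation}
In particular, $\lambda$ maps $C_0(E^1)$ into $\mathbb{K}(H(E))$.

A \emph{Toeplitz representation} of $E$ in a \cstar-algebra is a $\ast$-homomorphism $\pi$ on $C_0(E^0)$ and a linear map $t$ on $H(E)$ with
\[ t(\xi)^* t(\eta) = \pi(\langle \xi, \eta \rangle) \qquad \text{and} \qquad \pi(a) t(\xi) = t((a \circ r) \xi). \]
These relations imply $t(\xi)\pi(a) = t(\xi a)$, and $\varphi(\xi \otimes \eta^*) = t(\xi) t(\eta)^*$ defines a $\ast$-homomorphism $\varphi$ on $\mathbb{K}(H(E))$.  Write $P = \varphi \circ \lambda$ for the resulting $\ast$-homomorphism on $C_0(E^1)$.

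\begin{definition}
The pair $(\pi, t)$ is \emph{covariant} if $\pi(a) = P(a \circ r)$ for $a \in C_0(E^0_\reg)$.  The algebra $\cstar(E)$ is generated by the universal covariant pair, which we denote by $(\pi, t)$ from now on.  The \emph{gauge action} $\gamma$ of $\mathbb{T}$ is given by $\gamma_z \circ \pi = \pi$ and $\gamma_z \circ t = zt$.
\end{definition}

We need just two facts about $\cstar(E)$ that are not formal consequences of the relations.  Both are visible in the usual representation on paths.

\begin{lemma}\label{lem:VertexStates}
The map $\pi$ is injective.  For each $v \in E^0_\sng$, there is a state $\omega_v$ on $\cstar(E)$ with $\omega_v(\pi(a)) = a(v)$ and $\omega_v(t(\xi) b) = 0$ for all $a \in C_0(E^0)$, $\xi \in C_c(E^1)$, and $b \in \cstar(E)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of paths which are infinite or have singular source.  On $\ell^2(\Omega)$, put
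\[ \pi'(a) \delta_\alpha = a(r(\alpha)) \delta_\alpha \qquad \text{and} \qquad t'(\xi) \delta_\alpha = \sum_{s(e) = r(\alpha)} \xi(e) \delta_{e\alpha}. \]
The inner product of $t'(\xi)\delta_\alpha$ and $t'(\eta)\delta_\beta$ is $\langle \xi, \eta \rangle(r(\alpha))$ if $\alpha = \beta$ and is zero otherwise, so these formulas define a Toeplitz representation.  We have $t'(\xi)^* \delta_{e\alpha} = \overline{\xi(e)} \delta_\alpha$, and $t'(\xi)^* \delta_v = 0$ for vertices $v \in \Omega$.  By \eqref{eqn:Decomposition}, the associated map $P'$ satisfies $P'(h) \delta_{e\alpha} = h(e) \delta_{e\alpha}$ and $P'(h) \delta_v = 0$ for cutoffs $h$, and hence for all $h \in C_0(E^1)$.  The vertices in $\Omega$ are singular, so $(\pi', t')$ is covariant.

Take $\omega_v$ to be the vector state of $\delta_v$.  Each regular vertex is the range of an edge, so each vertex is the range of a path in $\Omega$.  Hence $\pi'$ is injective, and so is $\pi$.
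\end{proof}

We now regard $C_0(E^0)$ as a subalgebra of $\cstar(E)$.  Given a cutoff $h = \sum_i \xi_i^2$ as in \eqref{eqn:Decomposition}, call the elements $u_i = t(\xi_i)$ a \emph{frame} for $h$.  For $\eta \in C_c(E^1)$ and $a \in C_c(E^0)$, \eqref{eqn:Decomposition} and the relations give
\begin{equation}\label{eqn:Frame}
  \sum_i u_i u_i^* = P(h), \qquad P(h) t(\eta) = t(h\eta), \qquad a P(h) = P((a \circ r) h).
\end{equation}

\begin{definition}
Put $W_0 = C_c(E^0)$, and for $k \geq 1$ let $W_k$ be the set of products $t(\eta_1) \cdots t(\eta_k)$ with $\eta_i \in C_c(E^1)$.  The elements of $W_k$ are the \emph{words of length $k$}.  A \emph{monomial} is a product $xy^*$ with $x \in W_k$ and $y \in W_\ell$; it is \emph{balanced} if $k = \ell$.
\end{definition}

The relations show that $W_k W_\ell \subseteq W_{k + \ell}$, and that $W_k^* W_\ell \subseteq W_{\ell - k}$ when $k \leq \ell$.  A word $x$ satisfies $cx = x = xc$ for all sufficiently large cutoffs $c$ on $E^0$.  It follows that the monomials span a dense $\ast$-subalgebra of $\cstar(E)$, and that the cutoffs on $E^0$ form an approximate unit.  Finally, the contraction $\Phi = \int_{\mathbb{T}} \gamma_z \, dz$ fixes the balanced monomials and annihilates the others.

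\section{Invariant Measures and Positivity}

For a Radon measure $\mu$ on $E^0$, let $s^*\mu$ be the Radon measure on $E^1$ given by
\[ s^*\mu(g) = \int_{E^0} \sum_{s(e) = v} g(e) \, d\mu(v), \qquad g \in C_c(E^1). \]
If $(u_i)$ is a frame for $h$ and $a \in C_c(E^0)$, then $u_i^* a u_i = \langle \xi_i, (a \circ r) \xi_i \rangle$, and therefore
\begin{equation}\label{eqn:FrameIntegral}
  \sum_i \mu(u_i^* a u_i) = s^*\mu((a \circ r) h).
\end{equation}

\begin{definition}[\cite{Schafhauser}]\label{defn:Invariant}
A Radon probability measure $\mu$ on $E^0$ is \emph{invariant} if $s^*\mu(a \circ r) \leq \mu(a)$ whenever $0 \leq a \in C_c(E^0)$, and the two sides are equal if also $\supp(a) \subseteq E^0_\reg$.  These measures form a convex set $T(E)$, which we give the weak* topology.
\end{definition}

\begin{lemma}\label{lem:Singular}
If $\mu \in T(E)$ and $a \in C_c(E^0)$ is real valued and nonnegative on $E^0_\sng$, then $a \circ r$ is $s^*\mu$-integrable and $s^*\mu(a \circ r) \leq \mu(a)$.
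\end{lemma}

\begin{proof}
Write $a = a_+ - a_-$.  The inequality holds for $a_+$ by definition.  The functions $(a_- - 1/n)_+$ are supported in $E^0_\reg$ and increase to $a_-$, so equality holds for $a_-$.
\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}\label{prop:Positivity}
Let $\mu \in T(E)$, and let $b = a + \sum_j x_j y_j^*$, where $a \in C_c(E^0)$ and the $x_j y_j^*$ are finitely many balanced monomials.  If $\re b \geq 0$ in $\cstar(E)$, then
\[ \re \Big( \mu(a) + \sum_j \mu(y_j^* x_j) \Big) \geq 0. \]
\end{proposition}

\begin{proof}
We use induction on the greatest length of the $x_j$.  Words of length zero commute, so we may absorb the corresponding terms into $a$ and assume that every $x_j$ has positive length.  If no terms remain, then $\re a \geq 0$ and we are done.

Otherwise, let $h$ be a cutoff on $E^1$, with frame $(u_i)$.  By \eqref{eqn:Frame}, once $h$ is large enough we have $P(h) x_j = x_j$ for all $j$.  The element
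\[ \sum_i u_i^* b u_i = \sum_i u_i^* a u_i + \sum_{i, j} (u_i^* x_j)(u_i^* y_j)^* \]
has positive real part, and it is written in the same form as $b$ with shorter words.  Since $\sum_i (u_i^* y_j)^* (u_i^* x_j) = y_j^* P(h) x_j = y_j^* x_j$, the inductive hypothesis and \eqref{eqn:FrameIntegral} give
\[ s^*\mu\big( (\re a \circ r) h \big) + \re \sum_j \mu(y_j^* x_j) \geq 0. \]
For each $v \in E^0_\sng$, Lemma \ref{lem:VertexStates} gives $\re a(v) = \omega_v(\re b) \geq 0$.  So by Lemma \ref{lem:Singular}, as $h \uparrow 1$ the first term tends to $s^*\mu(\re a \circ r) \leq \re \mu(a)$.
\end{proof}

\section{Tracial States}

We can now prove part (1) of the theorem.

\begin{theorem}\label{thm:Traces}
Every tracial state on $\cstar(E)$ restricts to an invariant measure on $E^0$.  Conversely, each $\mu \in T(E)$ extends to exactly one gauge invariant tracial state $\tau_\mu$, which is given on $x \in W_k$ and $y \in W_\ell$ by
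\begin{equation}\label{eqn:Trace}
  \tau_\mu(xy^*) = \begin{cases} \mu(y^*x) & k = \ell, \\ 0 & k \neq \ell. \end{cases}
\end{equation}
The map $\mu \mapsto \tau_\mu$ is an affine weak* homeomorphism from $T(E)$ onto the space of gauge invariant tracial states.
\end{theorem}

\begin{proof}
Let $\tau$ be a tracial state.  Since $C_0(E^0)$ contains an approximate unit for $\cstar(E)$, the restriction of $\tau$ is a Radon probability measure $\mu$.  For $0 \leq a \in C_c(E^0)$ and a cutoff $h$ with frame $(u_i)$, equations \eqref{eqn:FrameIntegral} and \eqref{eqn:Frame} give
\[ s^*\mu((a \circ r) h) = \sum_i \tau(u_i^* a u_i) = \tau(a P(h)) \leq \tau(a). \]
Letting $h \uparrow 1$ shows $s^*\mu(a \circ r) \leq \mu(a)$.  If $\supp(a) \subseteq E^0_\reg$, then $a \circ r$ has compact support, so $aP(h) = P(a \circ r) = a$ for large $h$ and equality holds.  Thus $\mu \in T(E)$.

Conversely, fix $\mu \in T(E)$.  Let $b = \sum_j x_j y_j^*$ be a sum of balanced monomials, and choose a cutoff $c$ on $E^0$ with $cbc = b$.  For $z \in \mathbb{T}$, the element $\|b\| c^2 - zb = c(\|b\| - zb)c$ has positive real part.  Proposition \ref{prop:Positivity} yields $\re \big( z \sum_j \mu(y_j^* x_j) \big) \leq \|b\| \mu(c^2)$, and since $z$ is arbitrary,
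\[ \Big| \sum_j \mu(y_j^* x_j) \Big| \leq \Big\| \sum_j x_j y_j^* \Big\|. \]
Hence $xy^* \mapsto \mu(y^*x)$ extends to a well defined linear contraction on the closed span of the balanced monomials.  Composing with $\Phi$ gives a gauge invariant functional $\tau_\mu$ on $\cstar(E)$ which satisfies \eqref{eqn:Trace}, extends $\mu$, and has norm at most one.  As $\tau_\mu(c) = \mu(c) \rightarrow 1$ along the approximate unit of cutoffs, $\tau_\mu$ is a state.

To see that $\tau_\mu$ is tracial, note that $\tau_\mu(xy^*) = \tau_\mu(y^*x)$ for all words $x$ and $y$: this is \eqref{eqn:Trace} when the lengths agree, and otherwise both sides vanish by gauge invariance.  Now let $w \in W_m$, $x \in W_k$, and $y \in W_\ell$.  If $m + k = \ell$, then $wx$ and $w^*y$ are both words, so
\[ \tau_\mu(w x y^*) = \tau_\mu(y^* w x) = \tau_\mu((w^*y)^* x) = \tau_\mu(x y^* w). \]
If $m + k \neq \ell$, the two outer terms vanish by gauge invariance.  So every word belongs to the \cstar-subalgebra
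\[ \{ w \in \cstar(E) : \tau_\mu(wb) = \tau_\mu(bw) \text{ for all } b \in \cstar(E) \}, \]
which is therefore all of $\cstar(E)$.

Finally, any gauge invariant tracial state satisfies \eqref{eqn:Trace} with $\mu$ its restriction to $C_0(E^0)$.  Thus $\mu \mapsto \tau_\mu$ is inverse to the restriction map, which is affine and continuous.  By \eqref{eqn:Trace}, $\tau_\mu(b)$ depends continuously on $\mu$ when $b$ is a sum of monomials, and hence for every $b \in \cstar(E)$ by uniform approximation.
\end{proof}

Part (3) is a special case of the following statement, which is also proved in \cite{Schafhauser}.

\begin{proposition}\label{prop:NoCycles}
Let $\tau$ be a tracial state on $\cstar(E)$ with restriction $\mu$.  If no cycle has its source in $\supp(\mu)$, and in particular if $E$ has no cycles, then $\tau$ is gauge invariant.
\end{proposition}

\begin{proof}
We must show that $\tau$ vanishes on unbalanced monomials $xy^*$.  Now $\tau(xy^*) = \tau(y^*x)$, and either $y^*x$ or its adjoint is a word of positive length.  So it suffices to show $\tau(w) = 0$ for $w = t(\eta_1) \cdots t(\eta_k)$ with $k \geq 1$.

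Let $K$ be the compact set of paths $\alpha_1 \cdots \alpha_k$ with $\alpha_i \in \supp(\eta_i)$ for each $i$.  For a cutoff $c$ on $E^0$, applying the relations $k$ times shows that $(cwc)^*(cwc)$ is the function
\begin{equation}\label{eqn:WordNorm}
  v \mapsto \sum_{\alpha \in K, \ s(\alpha) = v} \big| c(r(\alpha)) \, \eta_1(\alpha_1) \cdots \eta_k(\alpha_k) \, c(s(\alpha)) \big|^2.
\end{equation}
By hypothesis, the compact set $D = \{ (r(\alpha), s(\alpha)) : \alpha \in K, \ s(\alpha) \in \supp(\mu) \}$ misses the diagonal.  Hence the open sets $U$ with $(U \times U) \cap D = \emptyset$ cover $E^0$.  Choose finitely many cutoffs $c_i$, each supported in such a set, with $\sum_i c_i^2 = 1$ on $s(\supp(\eta_k))$.  For $c = c_i$, the function \eqref{eqn:WordNorm} vanishes on $\supp(\mu)$, so $\tau(c_i w c_i) = 0$ by the Cauchy-Schwarz inequality.  Therefore
\[ \tau(w) = \sum_i \tau(w c_i^2) = \sum_i \tau(c_i w c_i) = 0. \qedhere \]
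\end{proof}

\section{States on K-Theory}

Assume now that $E^0$ is totally disconnected.  Then $E^0$ has a basis of compact open sets, and so does $E^1$, since $s$ is a local homeomorphism.  In this section $U$ always denotes a compact open subset of $E^0$.  The indicator functions $\chi_U$ form an approximate unit of projections for $\cstar(E)$.

As in \cite{Schafhauser}, a \emph{state} on $\K_0(\cstar(E))$ is a homomorphism $f$ into $\mathbb{R}$ which is nonnegative on the classes of projections in matrix algebras over $\cstar(E)$ and satisfies $\sup_p f([p]) = 1$, where $p$ runs over the projections in $\cstar(E)$.  The set $S(\K_0(\cstar(E)))$ of states has the topology of pointwise convergence.

Katsura's six term sequence \cite[Theorem 8.6]{Katsura:Correspondences}, which requires no separability, contains the exact sequence
\[ \K_0(C_0(E^0)) \overset{\pi_*}{\longrightarrow} \K_0(\cstar(E)) \longrightarrow \K_1(C_0(E^0_\reg)). \]
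Both $C_0(E^0)$ and $C_0(E^0_\reg)$ are direct limits of finite dimensional algebras.  So the last group is zero, and the classes $[\chi_U]$ generate $\K_0(\cstar(E))$.  With this, we can prove part (2).

\begin{theorem}\label{thm:States}
If $E^0$ is totally disconnected, then $\mu \mapsto (\tau_\mu)_*$ is an affine homeomorphism from $T(E)$ onto $S(\K_0(\cstar(E)))$.
\end{theorem}

\begin{proof}
A projection $p \in \cstar(E)$ satisfies $\|p - \chi_U p\| < 1$ for some $U$, and is then equivalent to a subprojection of $\chi_U$.  So the normalization in the definition of a state may be replaced by $\sup_U f([\chi_U]) = 1$.  Since $(\tau_\mu)_*([\chi_U]) = \mu(U)$, each $(\tau_\mu)_*$ is a state.  The map $\mu \mapsto (\tau_\mu)_*$ is affine and continuous by Theorem \ref{thm:Traces}.  It is a homeomorphism onto its range because the $\chi_U$ span a dense subspace of $C_0(E^0)$.

It remains to prove surjectivity.  Given a state $f$, the set function $U \mapsto f([\chi_U])$ is nonnegative and finitely additive with supremum one.  It therefore defines a positive functional of norm one on the span of the $\chi_U$, and so a Radon probability measure $\mu$ with $\mu(U) = f([\chi_U])$.  We only need to show that $\mu$ is invariant, for then $f$ and $(\tau_\mu)_*$ agree on the generators $[\chi_U]$.

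Let $V \subseteq r^{-1}(U)$ be compact and open.  Split $V$ into finitely many compact open sets $V_i$ on which $s$ is injective, and put $u_i = t(\chi_{V_i})$.  Then $u_i^* u_i = \chi_{s(V_i)}$, while the projections $u_i u_i^* = P(\chi_{V_i})$ are orthogonal with sum $P(\chi_V)$.  By \eqref{eqn:Frame}, $P(\chi_V) \leq \chi_U$, so
\[ s^*\mu(V) = \sum_i \mu(s(V_i)) = \sum_i f([u_i^* u_i]) = f([P(\chi_V)]) \leq \mu(U). \]
Inner regularity on open sets now gives $s^*\mu(r^{-1}(U)) \leq \mu(U)$.  If $U \subseteq E^0_\reg$, we may take $V = r^{-1}(U)$; then $P(\chi_V) = \chi_U$ by covariance, and equality holds.

This verifies Definition \ref{defn:Invariant} for indicator functions.  Given $0 \leq a \in C_c(E^0)$, choose $U \supseteq \supp(a)$, with $U \subseteq E^0_\reg$ if $\supp(a) \subseteq E^0_\reg$.  Then $a$ is a uniform limit of nonnegative combinations of indicator functions of compact open subsets of $U$.  Since $s^*\mu(r^{-1}(U))$ is finite, the required inequality or equality passes to $a$.
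\end{proof}

\end{document}
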